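\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{statement}{Statement}
\newcommand{\eps}{\varepsilon}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\title{Direct Magnetic Catalysis in Anisotropic Hot Dense QGP:\\
Fixed-Lagrangian Holography for Heavy Quarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Direct magnetic catalysis is derived in five-dimensional
Einstein-dilaton-three-Maxwell theory with a Lagrangian that does not
depend on the state of the plasma. The magnetic field couples only
above a heavy scale $M=\Lambda/\eps$, where $\Lambda$ is the dilaton
source. We show that it dilates the zero-field phase diagram by a
factor $\lambda(B)$, up to $O(\eps^2)$ corrections that are uniform in
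$B$. This covers the 1-st order transition and the Wilson loop
crossover, with chemical potential and primary anisotropy included.
For the simplest coupling $\lambda^2\arccos(1/\lambda)=B/(2M\Lambda)$.
An explicit criterion ensures that the transition temperature grows
strictly at every field strength. We also show that the known $z^4$-
and $z^5$-term models have no magnetization jump, so their catalysis
comes entirely from a change of the Lagrangian.
\end{abstract}

\section{Introduction}

The deconfinement transition of dense quark-gluon plasma (QGP) is out
of reach of perturbation theory and hard to access on the lattice.
Bottom-up holography is one of the few tools that apply to it
\cite{Book}. The plasma of heavy-ion collisions is spatially
anisotropic and strongly magnetized. It is therefore modelled by
dilaton gravity with three Maxwell fields, which provide the chemical
potential, the primary anisotropy and the magnetic field \cite{AR,ARS}.

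The phase diagram of such a model contains a 1-st order transition and
a crossover defined by temporal Wilson loops. Much work has been aimed
at making the transition temperature $T_c$ rise with the magnetic
field. This is called direct magnetic catalysis (MC), and the opposite
behavior is inverse catalysis (IMC). The model \cite{ARS} gives IMC.
The model \cite{HYY} gives MC in a weak field and IMC in a strong one.
MC was then found numerically with a field-dependent $z^4$-term in the
warp factor \cite{AHRS,R4}, and with the $z^5$-term of \cite{Bohra} by
Rannu \cite{R5}, whose work is our starting point. These backgrounds
remain in current use \cite{Spatial}.

All of them come from potential reconstruction, in which the dilaton
potential changes with the state. This drawback is known \cite{Bohra},
and it was recently addressed for light quarks at zero magnetic field
\cite{APS}. Magnetized models with a fixed Lagrangian have been solved
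numerically \cite{RCN,GIJN,Liu}, and there the sign of the effect
depends on the model. Weak-field and probe calculations give IMC
\cite{Mamo,BB}. In $(2+1)$-dimensional wall models $T_c$ falls to zero
before it starts to grow \cite{Rodrigues}. We know of no derivation,
from one Lagrangian, of a deconfinement temperature that grows at all
field strengths.

Here we give such a derivation in the heavy quark limit. The input is
any fixed Lagrangian of a standard class that has a 1-st order
transition at $B=0$. For a whole class of magnetic couplings we obtain
\begin{equation}
 T_c(\mu,q_1,B)=\lambda\,T_c\bigl(\mu/\lambda,\,q_1/\lambda^2,\,0\bigr)
 \bigl[1+O(\eps^2)\bigr],\qquad 0\le B<\infty .
 \label{main}
\end{equation}
Here $q_1$ is the source of primary anisotropy, and $\lambda(B)$
increases strictly from $1$ to $\infty$. We control the derivative of
the error as well, so MC is established at small finite $\eps$.

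Three ideas are borrowed. A magnetic field is known to drive a scalar
of $m^2=-3$ to condense on probe flavour branes \cite{Filev}. It can
also redefine the confinement scale, as in \cite{MS}, where that scale
is lowered. The slope of $T_c(B)$ is fixed by the magnetization jump
\cite{BISZ}. As in \cite{R5}, we treat MC as a property to be realized
in a model. Lattice simulations with heavy pions find catalysis of the
condensate but still a falling pseudocritical temperature
\cite{DElia,Endrodi}, and we make no claim about real QCD.

In Sect.~\ref{model} we fix the Lagrangian and construct the
magnetized solutions. Sect.~\ref{thermo} derives the free energy and
the condition for MC, and compares them with the $z^4$- and $z^5$-term
models. Sect.~\ref{wilson} treats temporal Wilson loops and the phase
diagram, and Sect.~\ref{concl} sums up. Regularity of the solution is
proved in Appendix~\ref{appA}, and the limiting dilaton profile is
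studied in Appendix~\ref{appB}.

\section{Model}\label{model}

In units $16\pi G_5=L=1$ the Lagrangian and the field ansatz are those
of \cite{ARS,R5}:
\begin{gather}
 \mathcal L=\sqrt{-g}\Bigl[R-\sum_{j=0,1,3}\frac{f_j(\phi)}4F_j^2
 -\frac12(\partial\phi)^2-V(\phi)\Bigr],\label{L}\\
 F_0=d\bigl(A_t(z)\,dt\bigr),\qquad F_1=q_1\,dx^2\wedge dx^3,\qquad
 F_3=q_3\,dx^1\wedge dx^2 .
\end{gather}
We do not prescribe a warp factor. Near the boundary a general
diagonal metric can be written as
\begin{equation}
 ds^2=\frac1{z^2}\Bigl[-e^{2\sigma_0}dt^2+\sum_{i=1}^3e^{2\sigma_i}dx_i^2
 +\frac{dz^2}{H^2}\Bigr],\qquad \sum_{i=0}^3\sigma_i=0 .
\end{equation}
The Maxwell equation gives $A_t'=-\rho z e^{2\sigma_0}/(f_0H)$, with
constant density $\rho$. Denote $D=z\,d/dz$ and
\begin{gather}
 \cE=\frac{\rho^2z^6e^{2\sigma_0}}{f_0},\qquad
 \cB_1=f_1q_1^2z^4e^{-2\sigma_2-2\sigma_3},\qquad
 \cB_3=f_3q_3^2z^4e^{-2\sigma_1-2\sigma_2},\\
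 \mathcal V=V+\tfrac12(\cE+\cB_1+\cB_3),\qquad
 (J_0,\dots,J_3)=\tfrac12(-\cE,\ \cB_3,\ \cB_1+\cB_3,\ \cB_1),
\end{gather}
and let $\bar J$ be the mean of the $J_i$. The remaining equations of
motion (EOM) are
\begin{gather}
 HD\phi=P,\qquad H(DP-4P)=\partial_\phi\mathcal V,\label{eom1}\\
 HD\sigma_i=\Pi_i,\qquad H(D\Pi_i-4\Pi_i)=-(J_i-\bar J),\label{eom2}\\
 12H^2=\sum_i\Pi_i^2+\tfrac12P^2-\mathcal V .\label{eom3}
\end{gather}
The last Einstein equation follows from these by the Bianchi identity.
When the coordinates are normalized by $\sigma_i(0)=0$, the sources are
$T$, $\mu=A_t(0)$, $q_1$, $B=q_3$ and
$\Lambda=\lim_{z\to0}\phi/z$. The EOM are invariant under a rescaling
in which $T,\mu,\Lambda$ have weight 1 and $q_1,B$ have weight 2.

The model is specified by three conditions.

\paragraph{(A) Zero-field couplings.} The functions $V$, $f_0>0$ and
$f_1\ge0$ are smooth and even, and
\begin{equation}
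 V=-12-\tfrac32\phi^2-\tfrac1{12}\phi^4+O(\phi^6).\label{UV}
\end{equation}
This holds whenever $V=18\mathcal W'^2-12\mathcal W^2$ with a smooth
even superpotential $\mathcal W=1+\phi^2/12+\dots$. An example is the
potential of the heavy quark vacuum $\fb=e^{-2az^2}$, which is the
isotropic zero-field vacuum of \cite{R5}:
\begin{equation}
 \phi=\int_0^w\!\sqrt{36+24w'^2}\,dw',\qquad
 V=-6e^{2w^2}(2+5w^2+6w^4),\qquad \Lambda=6\sqrt a .\label{VHQ}
\end{equation}

\paragraph{(B) Magnetic coupling.} We take
\begin{equation}
 f_3(\phi)=G(\phi^2/\eps^2)\ \ \text{for }|\phi|\le\eps,\qquad
 f_3(\phi)=0\ \ \text{for }|\phi|>\eps .\label{f3}
\end{equation}
Here $G$ is any smooth, convex, non-negative function on $[0,1]$ with
$G(0)=1$ and $G(1)=0$. Since $\phi\simeq\Lambda z$, a weak field is
felt only at $z<1/M$, where $M=\Lambda/\eps$. Thus $\eps\ll1$ is the
limit of heavy charged quarks. The choice $G(x)=1-x$ gives
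$f_3\simeq1-M^2z^2$, the Maxwell coupling on a massive D7-brane
\cite{KMMW}. The choice $G(x)=e^{-2x/(1-x)}$ gives an infinitely smooth
$f_3$. All $f_j$ are non-negative, so the null energy condition holds.

\paragraph{(C) Zero-field transition.} At $B=0$ there is a 1-st order
transition at $T=T_0(\mu,q_1,\Lambda)>0$ for
$0\le\mu\le\mu_0\Lambda$ and $0\le q_1\le q_0\Lambda^2$. Near this
surface the hot and the cold solutions depend smoothly on
$Y=(T,\mu,q_1,\Lambda)$ and have a monotonic dilaton. The entropy jump
is $\Delta s>0$, where $\Delta$ means hot minus cold. The cold phase
may be a black hole or the thermal gas, and $\mu_0$ or $q_0$ may be
zero.

\medskip
Condition (C) is our input. The potential \eqref{VHQ} behaves as
$-\phi^{1/2}e^{\sqrt{2/3}\,\phi}$ at large $\phi$. This is the confining
asymptotics for which a Hawking-Page transition was established in
\cite{GKMN}, there with a logarithmic ultraviolet. A potential that
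obeys \eqref{UV} and has a 1-st order transition between black holes is
studied in \cite{Attems}.

The effect of the field is encoded in one function. Let $u(\xi)$ solve
\begin{equation}
 u''=\beta\,G'(\xi u^2)\,u,\qquad u(1)=1,\qquad u'(1)=0,\label{prof}
\end{equation}
and put $y(\beta)=u(0)$. In Appendix~\ref{appB} we show that $y$ falls
from $1$ to $0$ on a finite interval $[0,\beta_*]$, with $y'<0$ on the
whole closed interval. Hence for $\Lambda,B\ge0$, not both zero, the
equations
\begin{equation}
 \Lambda=\Lambda_*\,y(\beta),\qquad h^2=4\beta\Lambda_*^4,\qquad
 h\equiv\eps B,\label{star}
\end{equation}
have a unique solution $\Lambda_*>0$, $\beta\in[0,\beta_*]$. Their
Jacobian $4\Lambda_*^4(y-4\beta y')$ is positive, and at fixed
$\Lambda$
\begin{equation}
 \frac{\partial\Lambda_*}{\partial h^2}
 =\frac{-y'}{4\Lambda_*^3\,(y-4\beta y')}>0 .\label{dstar}
\end{equation}
We write $\lambda=\Lambda_*/\Lambda$ and $Y_*=(T,\mu,q_1,\Lambda_*)$.

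The whole range $0\le B/\Lambda^2\le\infty$ corresponds to the compact
interval $0\le\beta\le\beta_*$. All $O$-terms below are measured in
units of $\Lambda_*$, and for this reason they are uniform in $B$.

\begin{statement}\label{st1}
Let $\eps$ be small enough. Take a zero-field solution from (C) with
sources $Y'=(T',\mu',q_1',\Lambda')$ and entropy $s'$, and take
$\beta'\in[0,\beta_*]$. There is a solution of the full EOM that
coincides with it in the region $\phi\ge\eps$, up to constant
rescalings of $t$ and $x_i$, and has
\begin{equation}
 (T,\mu,q_1,\Lambda,h^2,s)=\bigl(T',\mu',q_1',\Lambda'y(\beta'),
 4\beta'\Lambda'^4,s'\bigr)+O(\eps^2\beta').\label{map}
\end{equation}
The first derivatives of the remainder are $O(\eps^2)$. Consequently
both phases exist for every $B$, with $Y'=Y_*+O(\eps^2\beta)$.
\end{statement}

\begin{proof}
Let $z_w$ be the point where the zero-field dilaton equals $\eps$.
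Beyond it $f_3=0$, so the zero-field solution solves the EOM for any
$q_3$. It remains to integrate through the layer $0<z<z_w$, keeping
$\phi,P,\sigma_i,\Pi_i$ continuous. Put
\begin{gather}
 m=\frac{\eps}{z_w},\qquad \xi=\frac{z^2}{z_w^2},\qquad
 \beta'=\frac{q_3^2z_w^4}{4\eps^2},\qquad
 \kappa_1=\frac{q_1'^2z_w^4}{\eps^2},\qquad
 \kappa_0=\frac{\rho^2z_w^6}{\eps^2},\\
 \phi=\eps\sqrt\xi\,u,\qquad P=\eps\sqrt\xi\,(u+2\xi p),\qquad
 \sigma_i=\eps^2\varsigma_i,\qquad \Pi_i=\eps^2\xi\varpi_i .
 \label{vars}
\end{gather}
Then \eqref{eom1}--\eqref{eom3} take the form
\begin{equation}
 u_\xi=p+\eps^2R_1,\quad p_\xi=\beta'G'(\xi u^2)u+\eps^2R_2,\quad
 \partial_\xi\varsigma_i=\frac{\varpi_i}{2H},\quad
 \partial_\xi\varpi_i-\frac{\varpi_i}\xi=R_{3i},\label{layer}
\end{equation}
with smooth functions $R$. The data are $u(1)=1$, $p(1)=\eta$ and
$\zeta=(\varsigma_i(1),\varpi_i(1),\kappa_0,\kappa_1)$.
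Appendix~\ref{appA} shows that for small $\eps,\eta,\zeta$ the solution
exists on $[0,1]$, stays in $|\phi|\le\eps$, and depends smoothly on
$(\beta',\eta,\zeta,\eps^2)$. At $\eps=0$ the functions $u,p$ do not
depend on $\zeta$.

The data come from the usual boundary expansion \cite{BFS} of the
zero-field solution, which may be differentiated in $Y'$. It reads
$\phi=\Lambda'z+O(z^3)$ and $P-\phi=-\Omega'z^3+O(z^5)$, with a
state-dependent coefficient $\Omega'$. The functions $\sigma_i$ and
$\Pi_i$ have the form $\mathrm{const}\cdot q_1'^2z^4\ln z+O(z^4)$, with
constants that do not depend on the state. Therefore
\begin{equation}
 m=\Lambda'+O(\eps^2),\qquad
 v\equiv m^3\eta=-\tfrac12\eps^2\Omega'+O(\eps^4),\qquad
 \zeta=O(\eps^2\ln\eps).\label{data}
\end{equation}
So $u$ is $O(\eps^2)$-close to the solution of \eqref{prof} with
$\beta=\beta'$, and $\sigma_i(0)=O(\eps^2)$. The rescaling of $t$ and
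$x_i$ that restores $\sigma_i(0)=0$ changes $T,\mu,q_1,s$ by factors
$1+O(\eps^2)$. The drop of $A_t$ across the layer is $O(z_w^2)=O(\eps^2)$.
Finally,
\begin{equation}
 \Lambda=m\,u(0),\qquad
 h^2=4\beta'm^4e^{-2\sigma_1(0)-2\sigma_2(0)}.\label{out1}
\end{equation}
This gives \eqref{map} with a remainder $O(\eps^2)$ in the $C^1$ norm.
The remainder vanishes at $\beta'=0$, so it is $O(\eps^2\beta')$.

The leading map of sources in \eqref{map} is the diffeomorphism
\eqref{star}. Its domain is compact up to scaling, so a small $C^1$
perturbation is still invertible. The edge $\beta'=0$ goes to $h=0$,
and the other edge is covered by letting $\beta'$ slightly exceed
$\beta_*$.
\end{proof}

\section{Thermodynamics}\label{thermo}

The Lagrangian is fixed, so the free energy $F$ is the renormalized
on-shell action and obeys the first law. At fixed $\mu$ and $q_1$,
\begin{equation}
 dF=-s\,dT+\Omega\,d\Lambda+\tfrac12\chi\,dB^2,\label{first}
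\end{equation}
\begin{equation}
 \Omega=-\lim_{z\to0}\frac{P-\phi}{z^3},\qquad
 \chi=\lim_{z_0\to0}\Bigl[\int_{z_0}\!\sqrt{-g}\,f_3\,g^{11}g^{22}dz+\ln z_0\Bigr].
\end{equation}
Scheme-dependent local terms are omitted, since they cancel in
$\Delta F$. The magnetization is $-B\chi$. In the layer variables
\begin{equation}
 \eps^2\Omega=-2m^3p(0),\qquad
 \chi=\ln\frac\eps m+\int_0^1\Bigl[\frac{G(\xi u^2)}H\,
 e^{-2(\sigma_1+\sigma_2)|_0^\xi}-1\Bigr]\frac{d\xi}{2\xi}.\label{out2}
\end{equation}

The layer contributes $O(\eps^{-2})$ to the free energy of each phase.
We need the much smaller difference between the phases, and we obtain
it from \eqref{first}. Let $\Delta F_0(Y)$ be its value at $B=0$.

\begin{statement}\label{st2}
The function
$\mathcal R=\Delta F(T,\mu,q_1,\Lambda,B)-\Delta F_0(Y_*)$ is
$O(\eps^2\beta)$. Its derivatives with respect to $T$, $\Lambda$ and
$h^2$ are $O(\eps^2)$.
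\end{statement}

\begin{proof}
First set $\eps=0$ in \eqref{layer} and put $\tau=\xi/m^2$, $U=mu$.
Continue $U$ linearly, $U=\tilde\Lambda+v\tau$, from the edge of the
layer to a fixed point $\tau_1>1/m^2$, and extend $G$ by zero. Then
\begin{equation}
 U''=\frac{h^2}4\,G'(\tau U^2)\,U,\qquad U(0)=\Lambda .\label{Ueq}
\end{equation}
By \eqref{out2}, $\eps^2\Omega$ becomes $-2U'(0)$, and $\chi-\ln\eps$
becomes
\[
 \hat\chi=\lim_{\tau_0\to0}\Bigl[\int_{\tau_0}^{\tau_1}G(\tau U^2)\,
 \frac{d\tau}{2\tau}+\frac12\ln\tau_0\Bigr].
\]
The Jacobian of \eqref{star} is non-zero, so $(\Lambda,h^2,v)$ are
coordinates on these solutions near $v=0$. At $v=0$ we have
$\tilde\Lambda=\Lambda_*$.

Consider $W=\int_0^{\tau_1}U'^2d\tau+\frac12h^2\hat\chi-v^2\tau_1$.
Integrating by parts with \eqref{Ueq} and $G(1)=0$, we find
\begin{equation}
 d(W-2v\tilde\Lambda)=-2\tilde\Lambda\,dv-2U'(0)\,d\Lambda
 +\tfrac12\hat\chi\,dh^2 .
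\end{equation}
Equality of mixed derivatives gives, at $v=0$,
\begin{equation}
 \frac{\partial U'(0)}{\partial v}=\frac{\partial\Lambda_*}{\partial\Lambda},
 \qquad
 \frac{\partial\hat\chi}{\partial v}=-4\,\frac{\partial\Lambda_*}{\partial h^2}.
 \label{maxw}
\end{equation}

Now let $\eps$ be small but non-zero. By \eqref{out1} and \eqref{out2},
the pair $X=(\eps^2\Omega,\,\chi-\ln\eps)$ is a smooth function of
$(\Lambda,h^2,v,\zeta,\eps^2)$. It is the same function for both
phases. It does not depend on $\zeta$ at $\eps=0$, so
$\partial_\zeta X=O(\eps^2)$.

Compare the two phases at equal sources. Both have $Y'=Y_*+O(\eps^2)$,
so the logarithms in \eqref{data} cancel to leading order and
$\Delta\zeta=O(\eps^2)$. At zero field \eqref{first} gives
$\Delta\Omega'=\partial_\Lambda\Delta F_0(Y_*)+O(\eps^2)$. Hence
\begin{equation}
 \Delta v=-\tfrac12\eps^2\,\partial_\Lambda\Delta F_0(Y_*)+O(\eps^4),\qquad
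 \Delta X=\partial_vX\big|_{v=\eps=0}\,\Delta v+O(\eps^4).
\end{equation}
Inserting \eqref{maxw}, we obtain
\begin{align}
 \partial_\Lambda\Delta F&=\Delta\Omega
 =\frac{\partial\Lambda_*}{\partial\Lambda}\,\partial_\Lambda\Delta F_0(Y_*)+O(\eps^2),\\
 \partial_{h^2}\Delta F&=\frac{\Delta\chi}{2\eps^2}
 =\frac{\partial\Lambda_*}{\partial h^2}\,\partial_\Lambda\Delta F_0(Y_*)+O(\eps^2).
 \label{jump}
\end{align}
By \eqref{map} we also have
$\partial_T\Delta F=-\Delta s=\partial_T\Delta F_0(Y_*)+O(\eps^2)$.
These three relations are the claimed bounds on the derivatives of
$\mathcal R$. Since $\mathcal R=0$ at $B=0$, integration in $\beta$ at
fixed $Y_*$ gives $\mathcal R=O(\eps^2\beta)$.
\end{proof}

The sign of the catalysis is determined by the zero-field quantity
\begin{equation}
 \Theta=\Lambda\,\partial_\Lambda T_0
 =T_0-\mu\,\partial_\mu T_0-2q_1\,\partial_{q_1}T_0 ,\label{Theta}
\end{equation}
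where the second form follows from scale invariance.

\begin{statement}\label{st3}
Under (A)--(C) and for small enough $\eps$, the 1-st order transition
persists for every $B\ge0$ and for $0\le\mu\le\mu_0\Lambda_*$,
$0\le q_1\le q_0\Lambda_*^2$. At fixed $\mu,q_1,\Lambda$,
\begin{equation}
 T_c=T_0(\mu,q_1,\Lambda_*)+O(\eps^2\beta),\qquad
 \frac{dT_c}{dB^2}=\Bigl[\frac{\Theta(\mu,q_1,\Lambda_*)}{\Lambda_*}
 +O(\eps^2)\Bigr]\frac{\partial\Lambda_*}{\partial B^2}.\label{Tc}
\end{equation}
If $\Theta>0$ throughout the region (C), there is an $\eps_0>0$,
independent of $B$, such that for $\eps<\eps_0$ the temperature $T_c$
is strictly increasing on $0\le B<\infty$. At a point where
$\Theta(\mu,q_1,\Lambda_*)<0$, small $\eps$ gives IMC instead.
\end{statement}

\begin{proof}
The derivative $\partial_T\Delta F_0=-\Delta s$ is bounded away from
zero. By Statement~\ref{st2}, the equation $\Delta F=0$ therefore has a
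unique root near $T_0(\mu,q_1,\Lambda_*)$, at a distance
$O(\eps^2\beta)$ from it. Along the root
$\Delta s\,dT_c=\partial_{h^2}\Delta F\,dh^2$. We now use \eqref{jump}
and $\partial_\Lambda T_0=\partial_\Lambda\Delta F_0/\Delta s$. The
factor \eqref{dstar} has a positive lower bound on $[0,\beta_*]$, so it
can be taken out of the error term. This gives \eqref{Tc}. A positive
$\Theta/\Lambda$ has a positive minimum on the region (C), which fixes
$\eps_0$.
\end{proof}

By scaling, the first formula in \eqref{Tc} is \eqref{main}. The
condition $\Theta>0$ holds in the following cases.
\begin{itemize}
\item At $\mu=q_1=0$ it always holds, since $\Theta=T_0$.
\item For a Hawking-Page transition with $q_1=0$ it holds at every
$\mu$. Indeed $\partial_\mu T_0=-\rho/s$, and $\mu\rho\ge0$ because
$A_t$ is monotonic and vanishes at the horizon. Thus
$\Theta=T_0+\mu\rho/s$.
\item In both cases it extends by continuity to small $q_1$.
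\item At any anisotropy it holds if $T_0$ does not increase with $\mu$
or $q_1$.
\end{itemize}

For $G(x)=1-x$ equation \eqref{prof} is linear, and
$u=\cos[\sqrt\beta\,(1-\xi)]$. Then $y=\cos\sqrt\beta$,
$\beta_*=\pi^2/4$, and \eqref{star} becomes
\begin{equation}
 \boxed{\ \lambda^2\arccos\frac1\lambda=\frac{B}{2M\Lambda}\ }\label{law}
\end{equation}
The limiting forms are
\begin{equation}
 \lambda\simeq1+\frac{B^2}{8M^2\Lambda^2}\quad(B\ll M\Lambda),\qquad
 \lambda\simeq\sqrt{\frac B{\pi M\Lambda}}\quad(B\gg M\Lambda).
\end{equation}
The effect is large although $\eps$ is small. At $\mu=q_1=0$, for
example, $T_c$ doubles at $B=\frac{8\pi}3M\Lambda$, up to $O(\eps^2)$.
For every admissible $G$ the strong-field law is $T_c\propto\sqrt B$.

\paragraph{Comparison with the $z^4$- and $z^5$-term models.}
These models use the metric
\begin{equation}
 ds^2=\frac{\fb}{z^2}\Bigl[-g\,dt^2+dx_1^2+z^{2-\frac2\nu}
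 \bigl(dx_2^2+e^{c_Bz^2}dx_3^2\bigr)+\frac{dz^2}g\Bigr],\qquad
 \fb=e^{-2az^2-2\delta z^k},
\end{equation}
with $a>0$, $\nu\ge1$, $c_B\le0$ and $\delta\ge0$. In \cite{R5} one has
$k=5$ and $\delta=dq_3^2$. In \cite{AHRS,R4} one has $k=4$ and
$\delta=p_0-c_Bq_3$, with a constant $p_0>0$. In both the free energy
is defined as $-\int s\,dT$.

\begin{statement}\label{st4}
For every $\nu$ the following holds in these models.
\begin{enumerate}
\item[(i)] At $\mu=0$ and fixed $c_B$, the temperature of any 1-st
order transition increases strictly with $\delta$.
\item[(ii)] At $\mu=0$ there is no 1-st order transition if
$|c_B|\ge6a$ and $|c_B|^{k/2}\ge C_k\delta$, where $C_4=12$ and
$C_5=42$.
\item[(iii)] At any $\mu$ the two phases have the same magnetization,
$\Delta\chi=0$.
\end{enumerate}
\end{statement}

\begin{proof}
Put $b=-c_B$, $n=1+2/\nu$ and
\[
 S=n\ln z+(3a+b/2)z^2+3\delta z^k,\qquad N=zS',\qquad
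 \omega=e^{-bz^2}N/z .
\]
At $\mu=0$ the formulas of \cite{R5,AHRS} read $s\propto e^{-S(z_h)}$
and $(4\pi T)^{-1}=e^{-S(z_h)}\int_0^{z_h}e^{S+bz^2}dz$. Regarding
$\omega$ as a function of $S$, we get
\begin{equation}
 \frac1{4\pi T}=\int_0^\infty\frac{e^{-r}\,dr}{\omega\bigl(S(z_h)-r\bigr)} .
 \label{harm}
\end{equation}

(i) At fixed $S$ we have $\partial_\delta\ln z=-3z^k/N$. Since
$zN'/N<k$,
\[
 \partial_\delta\ln\omega\big|_S=\frac{3z^k}N
 \Bigl(k+1-\frac{zN'}N+2bz^2\Bigr)>0 .
\]
Hence $\partial_\delta T|_s>0$. The transition obeys the Maxwell rule
$T_c(s_2-s_1)=\int_{s_1}^{s_2}T\,ds$, where $T(s_2)=T_c$ and either
$T(s_1)=T_c$ or $s_1=0$. The endpoint terms drop out on
differentiation. So $dT_c/d\delta$ is the mean of $\partial_\delta T|_s$
over $[s_1,s_2]$, which is positive.

(ii) We have
\[
 Nz\,\partial_z\ln\omega\le-n+(6a+b-2nb)z^2+3k\delta z^k(k-1-2bz^2).
\]
The second term is non-positive for $b\ge6a$. The third is largest at
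$2bz^2=k(k-1)/(k+2)$, where it is at most
$C_k\delta\,b^{-k/2}\le1<n$. Thus $\omega$ decreases, and by
\eqref{harm} $T(z_h)$ is strictly monotonic.

(iii) The reconstructed coupling $f_3$, eq.~(2.11) of \cite{R5}, can be
written as
\[
 q_3^2\sqrt{-\det g_{\mu\nu}}\;f_3\,g^{11}g^{22}
 =2c_B\bigl(z^{-2/\nu}\,\fb^{3/2}e^{c_Bz^2/2}g\bigr)' .
\]
The bracket vanishes at a horizon, and at $z=\infty$ for the thermal
gas. Near the boundary the blackening functions of two phases differ by
$O(z^{2+2/\nu})$. So $\Delta\chi=\lim_{z_0\to0}O(z_0^2)=0$.
\end{proof}

Part (i) proves, at $\mu=0$, the MC that was seen numerically at fixed
$c_B$ in \cite{R5,R4}. In that regime, however, the metric stays
deformed as $q_3\to0$, and $f_3\propto c_B/q_3^2$ diverges. By part
(ii), setting $c_B=-q_3$ or $c_B=-q_3^2$ in the $z^5$-model destroys the
transition at a finite field. The same happens whenever
$|c_B|/q_3^{4/5}\to\infty$, and in the $z^4$-model when $|c_B|$ grows at
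fixed $q_3$.

Part (iii) shows where this MC comes from. If the solutions belonged to
one Lagrangian, \eqref{first} would give
$dT_c/dq_3^2=\Delta\chi/(2\Delta s)=0$. The rising curves therefore
compare different theories. In the model \eqref{f3} the rise is caused
by the non-zero jump \eqref{jump}, and the limit $B\to0$ is regular.

\section{Temporal Wilson loops and phase diagram}\label{wilson}

A temporal Wilson loop along $x_i$ obeys the area law when the string
frame potential
\begin{equation}
 \mathcal U_i=e^{\sqrt{2/3}\,\phi}\sqrt{-g_{tt}\,g_{ii}}
\end{equation}
has a stationary point outside the horizon. This point is the dynamical
wall, and the crossover is where it disappears \cite{AR,R5}. Inside the
layer \eqref{vars} gives
\begin{equation}
 D\ln\mathcal U_i=-2+\frac{\sqrt{2/3}\,P+\Pi_0+\Pi_i}H=-2+O(\eps),
\end{equation}
so there is no wall in the layer for any $B$. Beyond the layer
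$\mathcal U_i$ equals its zero-field form times a constant
$1+O(\eps^2)$. The magnetized solution thus has a wall exactly when the
zero-field solution with sources $Y'$ has one.

Let the zero-field crossover be a smooth surface
$T=T_{0,i}(\mu,q_1,\Lambda)$, compact up to scaling, in a smooth family
of black holes with a monotonic dilaton. The proof of
Statement~\ref{st1} applies to this family. The magnetized crossover is
the image of the surface under the map \eqref{map}, and so
\begin{equation}
 T_{{\rm WL}x_i}=T_{0,i}(\mu,q_1,\Lambda_*)+O(\eps^2\beta),\qquad
 \frac{dT_{{\rm WL}x_i}}{d\Lambda_*}
 =\partial_\Lambda T_{0,i}(\mu,q_1,\Lambda_*)+O(\eps^2).
\end{equation}
The criterion \eqref{Theta}, with $T_{0,i}$ in place of $T_0$, therefore
gives MC of the crossover at all $B$, for each of the three
orientations.

The 1-st order line and the crossover lines all undergo the same map
\begin{equation}
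 (T,\mu,q_1)\ \longmapsto\ (\lambda T,\ \lambda\mu,\ \lambda^2q_1),
\end{equation}
up to $O(\eps^2)$. Their transversal intersections move with them, and
the range of chemical potentials grows by the factor $\lambda$. At fixed
$q_1$ the effective anisotropy $q_1/\Lambda_*^2$ decreases, so a strong
field makes the phase diagram isotropic. The string tension is
proportional to $\mathcal U_i$ at the wall. In the vacuum with $q_1=0$
it grows as $\lambda^2$.

\section{Conclusions}\label{concl}

We have obtained direct magnetic catalysis in the
Einstein-dilaton-three-Maxwell theory from a single state-independent
Lagrangian. The first law and the null energy condition hold, and the
zero-field limit is regular. In the heavy quark limit the field replaces
the scale $\Lambda$ by $\Lambda_*(B)$. This determines the phase diagram
at all field strengths, with the closed form \eqref{law} for the
simplest coupling. The condition $\Theta>0$ is sufficient for MC, and
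$\Theta<0$ gives IMC. For the reconstructed $z^4$- and $z^5$-term models
we proved MC at $\mu=0$ and fixed $c_B$, and showed that it is not a
magnetization effect.

The result has definite limits. It assumes the zero-field transition
(C) and a small $\eps$, and we have not estimated $\eps_0$ numerically.
The fixed Lagrangian is asymptotically AdS, with the primary anisotropy
set by the flux $q_1$. Lifshitz-like asymptotics with $\nu>1$ are
covered only by Statement~\ref{st4}. We compared the continuations of
the two zero-field phases. Other layer profiles have a higher free
energy at leading order (Appendix~\ref{appB}), but we have not
classified all saddles or studied dynamical stability. These questions,
and the regime $\eps\sim1$, are natural next steps.

\appendix

\section{Solution in the layer}\label{appA}

Extend $G$ smoothly beyond $[0,1]$. Let $\cS$ stand for any smooth
function of
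$(\xi,u,p,\varsigma_i,\varpi_i,\beta',\kappa_0,\kappa_1,\eps^2)$. The
functions $V,f_0,f_1$ are even, so they are smooth in
$\phi^2=\eps^2\xi u^2$. In the variables \eqref{vars}
\[
 \cB_3=4\eps^2\beta'\xi^2G(\xi u^2)\,e^{-2\sigma_1-2\sigma_2},\quad
 \cB_1=\eps^2\kappa_1\xi^2f_1e^{-2\sigma_2-2\sigma_3},\quad
 \cE=\eps^2\kappa_0\xi^3e^{2\sigma_0}/f_0 .
\]
The constraint \eqref{eom3} and the expansion \eqref{UV} give
\begin{equation}
 H=1+\tfrac1{12}\eps^2\xi u^2+\eps^2\xi^2\cS .\label{Hexp}
\end{equation}
With $D=2\xi\partial_\xi$, equations \eqref{eom1} and \eqref{eom2} become
\begin{align}
 u_\xi&=\frac pH+\frac{1-H}{2\xi H}\,u,\\
 4H\xi^2p_\xi&=2(H-1)(2u+\xi p)+\frac{V'+3\phi}{\eps\sqrt\xi}
 +4\beta'\xi^2G'(\xi u^2)\,u\,e^{-2\sigma_1-2\sigma_2}+\eps^2\xi^2\cS,
 \label{peq}\\
 \partial_\xi\varsigma_i&=\frac{\varpi_i}{2H},\qquad
 \partial_\xi\varpi_i-\frac{\varpi_i}\xi=-\frac{J_i-\bar J}{2H\eps^2\xi^2}.
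\end{align}
By \eqref{Hexp}, the first term on the right of \eqref{peq} is
$\frac13\eps^2\xi u^3+\eps^2\xi^2\cS$. By \eqref{UV}, the second is
$-\frac13\eps^2\xi u^3+\eps^2\xi^2\cS$. The terms linear in $\xi$ cancel.
This proves \eqref{layer} with smooth $R_1,R_2,R_{3i}$.

We integrate the first three equations of \eqref{layer} from $\xi=1$,
and write the last one as
\[
 \varpi_i(\xi)=\xi\,\varpi_i(1)-\int_\xi^1\frac\xi{\xi'}\,R_{3i}\,d\xi' .
\]
The result is a Volterra system on $C[0,1]$ with kernels bounded by $1$
and smooth nonlinearities. Its linearization is invertible, because the
Neumann series of such an operator converges.

At $\eps=\eta=\zeta=0$ and $\beta'\in[0,\beta_*]$ the system has a
solution on $[0,1]$. Here $u$ solves \eqref{prof}, and $\varpi_i$,
$\varsigma_i$ follow by quadratures. The implicit function theorem then
gives a solution that is smooth in $(\beta',\eta,\zeta,\eps^2)$ on a
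neighbourhood of this compact set of parameters.

The integral in \eqref{out2} is smooth in the parameters too. Indeed,
$(G(\xi u^2)-1)/\xi$ and $(H-1)/\xi$ are of type $\cS$, while
$(\varsigma_i(\xi)-\varsigma_i(0))/\xi$ is an average of $\varpi_i/2H$.

Finally, the unperturbed profile has $\xi u^2\le\xi$ and
$(\xi u^2)'=1$ at $\xi=1$. The inequality $\xi u^2<1$ on $[0,1)$
therefore survives a small $C^1$ perturbation of $u$. So the extension
of $G$ is never used.

\section{The limiting profile}\label{appB}

Condition (B) implies $G'\le0\le G''$ and $G'(0)<0$. While the solution
of \eqref{prof} is positive, it is concave, so $u\le1$. Convexity of $G$
then gives $G'(\xi u^2)\le G'(\xi)\le-c<0$ on some interval
$[0,\xi_0]$. By Sturm comparison, $u$ cannot stay positive once
$\beta c\,\xi_0^2>\pi^2$.

Let $\beta_*$ be the first value of $\beta$ at which $u$ has a zero on
$[0,1]$. An interior zero would be a double zero, which is impossible
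for a non-trivial solution. Thus $u(0)=0$ and $u'(0)>0$ at
$\beta=\beta_*$.

For $\beta\le\beta_*$ put $\psi=\partial_\beta u/u$. Differentiating
\eqref{prof} in $\beta$ gives
\begin{equation}
 (u^2\psi')'=2\beta\xi u^4G''\psi+G'u^2\equiv Q,\qquad
 \psi(1)=\psi'(1)=0 .
\end{equation}
Hence $\psi(\xi)=\int_\xi^1d\xi'\,u^{-2}(\xi')\int_{\xi'}^1Q$. This is
a Volterra equation with a non-negative kernel and a non-positive
source, so $\psi\le0$ and $Q\le G'u^2\le0$.

For $\beta<\beta_*$ it follows that $y'=y\,\psi(0)<0$. At
$\beta=\beta_*$ we use the identity
$u'\partial_\beta u-u\,\partial_\beta u'=\int_\xi^1Q$. Letting
$\xi\to0$ gives $u'(0)\,y'(\beta_*)\le\int_0^1G'u^2d\xi<0$. Thus $y'<0$
on all of $[0,\beta_*]$.

Equation \eqref{Ueq} can also have solutions that change sign. At
leading order the free energy of the layer is $W[U]/\eps^2$, where
\[
 W[U]=\int_0^\infty\Bigl[U'^2+\frac{h^2}{4\tau}\,G(\tau U^2)\Bigr]d\tau
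\]
up to a constant, and $G$ is extended by zero. Let $U$ be the positive
solution with $U(0)=\Lambda>0$ and $v=0$. Let $\tilde U$ be any profile
with the same boundary value. We have
\[
 \tilde U'^2=\bigl(\tilde U'-\tilde UU'/U\bigr)^2+U'\bigl(\tilde U^2/U\bigr)',
 \qquad
 G(\tau\tilde U^2)\ge G(\tau U^2)+\tau G'(\tau U^2)(\tilde U^2-U^2).
\]
Integration by parts with \eqref{Ueq} yields
\[
 W[\tilde U]-W[U]\ge\int_0^\infty\bigl(\tilde U'-\tilde UU'/U\bigr)^2d\tau .
\]
The profile used in this paper is therefore the unique absolute minimum
of $W$.

\end{document}
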